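# Isolated photon production at forward rapidities and arbitrarily high multiplicity: ceiling, turnover and plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicity dependence of the forward isolated photon yield in $pp$ collisions is studied analytically in the leading order Color Glass Condensate (CGC) formalism, with the exact isolation cone. Numerical studies have found a yield that rises with the multiplicity. We prove that this rise ends. The yield obeys an optimal ceiling, common to all nonnegative gluon distributions. As the saturation scale grows, it overshoots a plateau and then returns to it from above, also for solutions of the running coupling Balitsky–Kovchegov (BK) equation. The plateau is the equivalent photon spectrum of the projectile quarks. It is reduced by $1/(1+\lambda)$ when the recoil kinematics is kept and $Q_s^2\propto x^{-\lambda}$. In that case, for $Q_s^2\to nQ_s^2$, the normalized photon yield tends to 1 at large rapidity, while the normalized light hadron yield tends to $1/n$. Saturation therefore does not produce a curve independent of the final state.

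**Keywords:** Isolated photons, gluon saturation, multiplicity dependence

## I. INTRODUCTION

An isolated photon leaves a hadronic collision without hadronizing, so its yield reflects the incoming wave functions rather directly. At forward rapidities it is radiated by a fast quark that crosses the small-$x$ gluon field of the target [1–4]. A first measurement of direct photons in high multiplicity $pp$ events now exists at midrapidity [5].

In the CGC formalism the target is described by a dipole amplitude that obeys the BK equation [6]. High multiplicity events are modelled by multiplying the squared saturation scale by a factor $n$ [7,8]. Lima, Giannini and Gonçalves [9] applied this prescription to isolated photons. Their numerical results, for three initial conditions, show a normalized yield that rises with $n$, more slowly at larger rapidity, and that is nearly linear in the charged multiplicity at very forward rapidity. They later found that the photon, $K_S^0$ and $D^0$ curves nearly coincide there. They attributed this to $Q_s$ becoming the dominant scale, and suggested a universal curve [10,11].

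On the analytic side, Baier, Mueller and Schiff [12] obtained the scaling of the photon cross section in the leading twist region. The expectation that a black target sets the constituents of the projectile free, and depletes forward hadrons, is also old (see e.g. Ref. [13]), and it suggests a plateau. We are not aware of a bound on the isolated yield valid at every $n$, or of a determination of how the plateau is approached. Here we derive both. The results give a quantitative form to the flattening found in Ref. [9]. They also show that the rise eventually reverses, and that neither the linear law nor the universal curve is the limit of large $Q_s$.

The plan of the paper is the following. Section II reduces the yield to a single kernel and establishes two-sided bounds on BK solutions. Section III derives the ceiling, the plateau and the turnover, and compares photons with hadrons. Section IV contains our conclusions.

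## II. FORMALISM

Let $\mathbf k$ and $\mathbf l$ be the transverse momenta of the photon and of the outgoing quark, $y$ and $y_q$ their rapidities, and $\mathbf P=\mathbf k+\mathbf l$. The leading order yield used in Refs. [4,9] is

$$
\frac{dN}{d^2k\,dy}=\frac{\mathcal A\,\alpha_{em}}{2\pi^2k^2}\sum_qe_q^2\int_{x_F}^1\!dx_p\,q(x_p,\mu^2)\,[1+(1-z)^2]\int\! d^2P\;W(P,x_g)\frac{z^2P^2\,\Theta}{(z\mathbf P-\mathbf k)^2},\tag{1}
$$

where

$$
x_F=\frac{ke^y}{\sqrt s},\qquad z=\frac{x_F}{x_p},\qquad e^{y_q}=\frac{(x_p-x_F)\sqrt s}{l},\qquad x_g=\frac{ke^{-y}+le^{-y_q}}{\sqrt s}.
$$

The factor $\Theta$ imposes $(y-y_q)^2+\Delta\phi^2>R^2$. The area factor $\mathcal A=\sigma_0/2\sigma_{in}$ is common to all multiplicity classes. The function $W=\int d^2r\,e^{-i\mathbf P\cdot\mathbf r}S(r,x)/(2\pi)^2$ is the Fourier transform of the dipole $S$ matrix, so that $\int d^2P\,W=1$ at fixed $x$.

We study the yield $N_\gamma(n)$ per unit rapidity in a window $k_1<k<k_2$, and the normalized yield $\mathcal R_\gamma(n)=N_\gamma(n)/N_\gamma(1)$. We take $R\le\ln2$ and $\eta\equiv k_2/k_1\ge\sqrt2$, which covers Ref. [9]. The scale $\mu$ depends only on $k$ unless otherwise stated.

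Represent transverse vectors by complex numbers, with $\mathbf k$ real and positive, and set $v=z\mathbf P/k$. Then

$$
N_\gamma=\int_{k_1^2}^{k_2^2}\frac{dk^2}{k^2}\int dz\,g(z,k)\,I,\qquad I=\int d^2P\;W(P,x_g)\,\frac{|v|^2\,\Theta}{|v-1|^2},\tag{2}
$$

$$
g=\frac{\mathcal A\,\alpha_{em}}{2\pi}\,\frac{1+(1-z)^2}{z}\,F_2(x_F/z,\mu^2),\qquad x_F<z<1,
$$

with $F_2=\sum_q e_q^2xq$. The weight $g$ is nonnegative and bounded, and $z$ stays away from zero. Setting $I=1$ gives the equivalent photon spectrum of the projectile quarks, which we call $N_\infty$. We write $\langle\cdots\rangle$ for the average with weight $g\,dz\,dk^2/(k^2N_\infty)$.

The kinematics takes the form

$$
v-1=(1-z)\left(e^{\,y-y_q+i\Delta\phi}-1\right),\qquad x_g=\frac{x_Fe^{-2y}}{z(1-z)}X(v),\qquad X=|v|^2-2z\,{\rm Re}\,v+z .\tag{3}
$$

It follows that $\Theta=1$ for $|v|>2$, and that $\Theta=0$ for

$$
|v-1|<\epsilon\equiv(1-z)(1-e^{-R}).
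$$

We need two elementary integrals. The average of $|v-1|^{-2}$ on the circle $|v|=\rho$ is $1/|\rho^2-1|$. Moreover,

$$
\int_{|v|<\rho}\frac{d^2v\;\Theta}{\pi|v-1|^2}\le\ln\frac{\rho^2-1}{\epsilon^2},\qquad\rho\ge1+\epsilon .\tag{4}
$$

To obtain Eq. (4), use polar coordinates around $v=1$. The two distances from this point to the circle along any chord have product $\rho^2-1$.

We consider three descriptions of the target.

**(A) Fixed $x_g$.** The fraction $x_g$ is replaced by one value for the whole bin. The function $S(r)$ is arbitrary, with $0\le S\le1$, $S(r\to0)=1$ and $\int d^2r\,S<\infty$.

**(B) Exact $x_g$ with geometric scaling** [14]. Here $S=\hat S(rQ_s)$, with $Q_s^2=nQ_0^2(x_0/x_g)^\lambda$ and $0<\lambda<1$. The profile $\hat S$ is as in (A) and has an integrable Fourier transform. Thus $W=f(P^2/Q_s^2)/\pi Q_s^2$, where $f$ is bounded, continuous and integrable, and $\int_0^\infty f\,d\tau=1$.

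**(C) Exact $x_g$ with BK evolution.** This is the model of Refs. [4,9]. As in Ref. [4], $S$ is frozen at its initial value for $x_g>x_0$.

With $Y=\ln(x_0/x)$ and $\mathbf r=\mathbf r_1+\mathbf r_2$, the BK equation and its initial condition are

$$
\partial_YS(r)=\int d^2r_1\,K\,[S(r_1)S(r_2)-S(r)],\qquad S_n(r,0)=e^{-U},\quad U=\tfrac14(nQ_0^2r^2)^\gamma L(r).\tag{5}
$$

Here $\gamma\ge1$, and $L=1$ or $L=\ln(e+1/\Lambda r)$. This includes all the initial conditions of Ref. [9]. About the kernel we use only

$$
0\le K\le\frac{\bar\alpha}{2\pi}\frac{r^2}{r_1^2r_2^2},\qquad\bar\alpha=\frac{N_c}{\pi}\max\alpha_s .\tag{6}
$$

Equation (6) holds at fixed coupling, and also for Balitsky's prescription [15], used in the fits of Ref. [16]. Indeed, with $\chi^2=\alpha_s(r_1)/\alpha_s(r_2)$ that kernel reads

$$
K=\frac{N_c\alpha_s(r)}{2\pi^2r_1^2r_2^2}\left[r^2-(r_2-r_1)^2+(\chi r_2-r_1/\chi)^2\right],
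$$

which is nonnegative by the triangle inequality. A one-loop coupling frozen below $4\pi/9$, with $n_f\ge3$, satisfies $0\le d\ln\alpha_s/d\ln r^2\le1$. For $r_1\le r_2$ this gives $r_1/r_2\le\chi\le1$. Hence $|\chi r_2-r_1/\chi|\le r_2-r_1$, which is the upper bound.

Define $Q_n$ by $U(1/Q_n)=1/4$, so that $Q_n^2\ge nQ_0^2$.

**Bounds on BK solutions.** *For $n\ge1$ and $0\le Y\le Y_m$ one has $S_n\le S_1$ and*

$$
\left(1-e^{4\ln2\,\bar\alpha Y_m}Q_nr\right)_+\le S_n(r,Y)\le e^{1/4-b_0Q_nr},\qquad b_0=\tfrac14e^{-40\bar\alpha Y_m}.\tag{7}
$$

We prove this with sub- and supersolutions, a standard tool for reaction–diffusion equations. Restrict the kernel to $d<r_1,r_2<1/d$. The bounds will not depend on $d$, so they also hold for any pointwise limit $d\to0$. The rate $\Gamma(r)=\int d^2r_1K$ is now bounded, and

$$
\partial_Y(e^{\Gamma Y}S)=e^{\Gamma Y}\int d^2r_1\,K\,S(r_1)S(r_2).
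$$

The right side increases with $S$. By Gronwall's inequality, sub- and supersolutions with values in $[0,1]$ therefore stay ordered. This gives $S_n\le S_1$. Since $d\ln U/d\ln r\ge1$, we also have $U\le Q_nr/4$ for $Q_nr\le1$ and $U\ge Q_nr/4$ for $Q_nr\ge1$. Below, $\Delta=r_1+r_2-r\ge0$.

For the lower bound take $(1-\kappa r)_+$. Where it vanishes, the right side of Eq. (5) is nonnegative. Elsewhere the right side is at least $-\kappa\int d^2r_1K\Delta\ge-4\ln2\,\bar\alpha\kappa r$, by Eq. (6) and the BFKL eigenvalue of the function $r$. Thus $\kappa=Q_ne^{4\ln2\,\bar\alpha Y}$ gives a subsolution that starts below $e^{-U}$.

For the upper bound take $\bar S=\exp[-(\kappa r-b)_+]$, now with constant $\kappa=b_0Q_n$ and with $b=b_0e^{40\bar\alpha Y}\le1/4$. It starts above $e^{-U}$. Where $\bar S=1$, the right side of Eq. (5) is nonpositive. Elsewhere it equals $\bar S\int d^2r_1K(e^E-1)$, where

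$$
E=\kappa r-b-(\kappa r_1-b)_+-(\kappa r_2-b)_+\le\min(\kappa r_<,b)-\kappa\Delta,\qquad r_<=\min(r_1,r_2).
$$

Let $\psi$ be the angle between $\mathbf r$ and the shorter daughter. Then $\Delta\ge r_<(1-\cos\psi)\ge2r_<\psi^2/\pi^2$. For $r_<>\ell\equiv b/\kappa$, a positive $E$ thus requires $|\psi|<\pi\sqrt{\ell/2r_<}$. Using $K\le2\bar\alpha/\pi r_<^2$ and counting both daughters, we get

$$
\int d^2r_1KE_+\le\frac{4\bar\alpha}{\pi}\left[2\pi\kappa\ell+2\pi b\int_\ell^\infty\frac{dr_<}{r_<}\sqrt{\frac{\ell}{2r_<}}\right]=8(1+\sqrt2)\,\bar\alpha b .
$$

As $e^E-1\le2E_+$, the right side of Eq. (5) is below $40\bar\alpha b\,\bar S=\partial_Y\bar S$. This completes the proof of Eq. (7).

## III. RESULTS

### The ceiling

Let $\bar g(z)$ be the supremum of $g$ over the window and over the values of $\mu$ that occur. Here $\mu$ may depend on the recoil.

*If $W\ge0$, then at every multiplicity*

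$$
N_\gamma\le\sup H\le\int dz\,\bar g(z)\ln\!\left[\eta^2+\frac{\eta^2-1}{\epsilon^2}\right]\qquad\text{in (A)},\tag{8}
$$

$$
N_\gamma\le\sup H_\lambda\le\int dz\,\bar g(z)\left[\ln\frac3{\epsilon^2}+\frac43\ln3\eta^2\right]\qquad\text{in (B)}.\tag{9}
$$

*The functions $H$ and $H_\lambda$, defined below, do not depend on the dipole profile or on $n$. In each line the first inequality is optimal among nonnegative distributions.*

In (A), trade $k$ for $|v|$ at fixed $P$ and $z$. This gives

$$
N_\gamma=\int d^2P\,W(P)H(P),\qquad H(P)=\int dz\int_{zP/k_2<|v|<zP/k_1}\frac{d^2v\;g\,\Theta}{\pi|v-1|^2}.
$$

Since $W$ is a probability density, $N_\gamma\le\sup H$. Thin rings in $P$ approach this value. Now let $\rho$ be the inner radius of the annulus.

- If $\rho^2\ge1+\epsilon^2$, the angular average bounds the integral of $\Theta/\pi|v-1|^2$ by $\ln[(\eta^2\rho^2-1)/(\rho^2-1)]$.
- Otherwise the annulus lies in the disc of radius $\eta\sqrt{1+\epsilon^2}\ge1+\epsilon$, and Eq. (4) applies.

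Both cases give Eq. (8). The logarithm is integrable at $z=1$.

In (B), Eq. (3) gives $P^2/Q_s^2=aT(v)$, with

$$
T(v)=|v|^2X^\lambda,\qquad a=\frac{\hat a}{\xi},\qquad\hat a=\frac{k^2}{z^2Q_0^2}\left[\frac{x_F}{x_0z(1-z)}\right]^\lambda,\qquad\xi=n\,e^{2\lambda y},
$$

and therefore

$$
I=\int\frac{d^2v\;\Theta}{\pi|v-1|^2}\;aT\,f(aT).\tag{10}
$$

At fixed $y$ and $s$ one has $\hat a\propto k^{2+\lambda}$. Trading $k$ for $\tau=aT$, we obtain

$$
N_\gamma=\int_0^\infty d\tau\,f(\tau)H_\lambda(\xi\tau),\qquad H_\lambda(t)=\frac2{2+\lambda}\int dz\int_{t/\hat a(k_2)<T(v)<t/\hat a(k_1)}\frac{d^2v\;g\,\Theta}{\pi|v-1|^2}.\tag{11}
$$

The region $|v|<2$ contributes at most $\bar g\ln(3/\epsilon^2)$ to the inner integral. For $|v|\ge2$ one has $|v|^2/4\le X\le9|v|^2/4$, so the rest of the shell lies in an annulus whose squared radii have ratio at most $3\eta^2$. There the angular average is at most $4/(3|v|^2)$. This proves Eq. (9), and optimality follows as before.

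The ceiling is not far above $N_\infty$. For $\eta=3$, $R=0.4$ and $z=1/2$, the logarithm in Eq. (8) is about $5.7$, against $\ln\eta^2\approx2.2$ in $N_\infty$. By linearity, the bounds also hold for any mixture of target configurations in a multiplicity class.

### The plateau at fixed $x_g$

Positivity of $W$ is a physical requirement, but parametrizations with $\gamma>1$ violate it (see Ref. [17] for such constraints). From here on we do not use it. Define

$$
\frac{4\pi}{\bar Q^2}=\int d^2r\,S(r),\qquad\delta=\frac{k_2^2}{\bar Q^2}\max\left\{1,\ln\frac{\bar Q^2}{k_2^2}\right\}.
$$

For $S=e^{-r^2Q_s^2/4}$ one has $\bar Q=Q_s$.

*For every amplitude in (A),*

$$
\left|N_\gamma/N_\infty-1\right|\le C\delta,\tag{12}
$$

*where $C$ depends only on $R$, $g$ and the window. For the solution of Eq. (5) at fixed $Y$, as $n\to\infty$,*

$$
\frac{N_\gamma(n)}{N_\infty}=1+\frac{\langle k^2/z^2\rangle}{\bar Q^2}\left[\ln\frac{\bar Q^2}{k_2^2}+O(1)\right],\qquad\bar Q\to\infty .\tag{13}
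$$

Thus the yield exceeds $N_\infty$ for all large $n$ and converges to it. It cannot keep rising with the multiplicity.

To derive these formulas, write the angular average of $|v|^2\Theta/|v-1|^2$ as

$$
1+\frac1{1+|v|^2}+h(|v|).
$$

For $|v|>2$ one has $h=2/(|v|^4-1)$. Using Eq. (4) for $|v|<2$, we find

$$
\int\frac{d^2v}\pi\,|h|\le4\ln\frac3{\epsilon^2}+4+\ln5+\ln\frac53\le11+8\ln\frac1\epsilon .
$$

The constant term contributes $S(0)=1$ to $I$. (A Gaussian convergence factor is understood if $W$ is not absolutely integrable.) The second term is the Fourier transform of a Bessel function. For the third we use $|W|\le1/\pi\bar Q^2$. Hence

$$
I=1+\frac{k^2}{2\pi z^2}\int d^2r\,S(r)K_0(kr/z)+I_h,\qquad|I_h|\le\frac{k^2}{z^2\bar Q^2}\left(11+8\ln\frac1\epsilon\right).\tag{14}
$$

The Bessel term is positive. At given $\bar Q$ it is largest when $S=1$ on the disc $r<2/\bar Q$ and $S=0$ outside, because $K_0$ decreases. It is then $1-tK_1(t)$, with $t=2k/z\bar Q$. This is at most a constant times $t^2\max\{1,\ln(1/t)\}$, and averaging over $k$ and $z$ gives Eq. (12).

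For BK solutions, Eq. (7) confines $\bar Q/Q_n$ between two positive constants. It also gives $\int d^2r\,S\,(|\ln Q_nr|+Q_nr)=O(Q_n^{-2})$. Since $K_0(x)=-\ln x+O(1+x)$,

$$
\int d^2r\,S\,K_0(kr/z)=\frac{4\pi}{\bar Q^2}\left[\ln\frac{z\bar Q}{k}+O(1)\right].
$$

Inserting this in Eq. (14) proves Eq. (13).

Equation (12) also controls the dependence on rapidity. Since $S_n\le S_1$ and $\delta$ decreases with $\bar Q$, the minimum bias value $\delta_1$ bounds all the others. Whenever $C\delta_1<1$,

$$
\sup_{n\ge1}\left|\mathcal R_\gamma(n)-1\right|\le\frac{2C\delta_1}{1-C\delta_1}.\tag{15}
$$

Here and below, large rapidity means $y\to\infty$ at fixed $e^y/\sqrt s$, which keeps $g$ and $C$ fixed. As the evolution raises the minimum bias $\bar Q$, the whole multiplicity curve is confined to a band that shrinks to zero. This is a form of the flattening seen in Ref. [9] that is uniform in $n$.

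### The plateau with exact recoil kinematics

Set $p=1/(1+\lambda)$ and $\beta=1-p$.

*In (B), at fixed $e^y/\sqrt s$, the yield is a continuous function $\Phi$ of $\xi=ne^{2\lambda y}$ alone. It vanishes as $\xi\to0$, and for $\xi\to\infty$*

$$
\Phi(\xi)=\frac{N_\infty}{1+\lambda}\left[1+\frac{c}{\xi^{\,p}}+O(\xi^{-1})\right],\qquad c=m_f\,\langle B\,\hat a^{\,p}\rangle>0,\tag{16}
$$

*where*

$$
B=1-\beta z(1+z)+\beta^2z^2,\qquad m_f=\int_0^\infty d\tau\,\tau^{-p}f(\tau).
$$

The yield therefore has a global maximum at a finite value of $\xi$. The corresponding multiplicity factor decreases with rapidity as $n_*\propto e^{-2\lambda y}$.

Continuity follows from Eq. (11), since $f$ is integrable and $H_\lambda$ is bounded. The limit $\xi\to0$ follows by dominated convergence, since the shell shrinks to $v=0$ as $t\to0$. For large $\xi$ introduce

$$
M(T)=\int_{T(v)<T}\frac{d^2v\;\Theta}{\pi|v-1|^2},\qquad\text{so that}\qquad I=a\int T\,dM(T)\,f(aT).
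$$

Write $v=e^{i\varphi}/u$, $\;\sigma=\cos\varphi$ and $w=T^{-p/2}$. For large $T$, the boundary of the region defining $M$ is the solution of

$$
u=w\,(1-2z\sigma u+zu^2)^{\beta/2},\qquad u=w-\beta z\sigma w^2+\cdots .
$$

By the implicit function theorem it is analytic at $w=0$, uniformly in $z$ and $\sigma$. We have $\Theta=1$ near this boundary, so the radial integral gives, up to a term independent of $T$,

$$
-2\ln u-4\sigma u-(4\sigma^2-1)u^2+\cdots=-2\ln w+(2\beta z-4)\sigma u-\left(\beta z-2\beta z^2\sigma^2+4\sigma^2-1\right)u^2+\cdots .
$$

Now insert $u(w)$ and average over $\varphi$. Odd powers of $w$ drop out, because the boundary equation and the series are invariant under $(w,u,\sigma)\to-(w,u,\sigma)$. The result is $M={\rm const}-2\ln w-Bw^2+O(w^4)$. The series converges and may be differentiated:

$$
T\frac{dM}{dT}=p\left(1+BT^{-p}\right)+O(T^{-2p}).\tag{17}
$$

Consider the measure $T\,dM-p(1+BT^{-p})\,dT$. Its total variation is $O(1+\ln\epsilon^{-1})$. At large $T$ this follows from Eq. (17) and $2p>1$. On bounded intervals it follows from Eq. (4) and $p<1$. Since $f$ is bounded, we have for every $a>0$

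$$
I=p+p\,m_fB\,a^p+O\!\left[a\left(1+\ln\epsilon^{-1}\right)\right].
$$

The error can be averaged over $z$, because $\hat a$ diverges only as $(1-z)^{-\lambda}$. This gives Eq. (16).

It remains to check the sign of $c$. One has $B=(1-\beta z)(1-\beta z^2)+\beta^2z^2(1-z)\ge p^2$. The Fourier transform of $P^{-2p}$ gives

$$
m_f=\frac{\Gamma(1-p)}{4^p\pi\,\Gamma(p)}\int d^2r\;r^{2p-2}\hat S(r)>0 .
$$

The factor $1/(1+\lambda)$ has a simple origin. A larger momentum transfer probes a larger $x_g$, so $W(P,x_g)$ is no longer normalized to one. For $y\to\infty$, Eq. (16) gives, uniformly in $n\ge1$,

$$
\mathcal R_\gamma(n)=1-c\,e^{-2\lambda py}\left(1-n^{-p}\right)+O(e^{-2\lambda y}).\tag{18}
$$

At sufficiently forward rapidity, a class with $n>1$ thus contains *fewer* isolated photons per event than minimum bias.

### Running coupling BK with exact recoil kinematics

*In (C), $N_\gamma(n)$ is bounded for $n\ge1$ and obeys Eq. (13), with $\bar Q$ computed from the initial condition. With the choice $\mu^2\propto\max\{k^2,l^2\}$ of Ref. [9] and leading order DGLAP evolution, it is bounded and tends to zero. In neither case does it rise indefinitely.*

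For the first statement, compare (C) with (A) at $x_g=x_0$. They differ only where $x_g<x_0$. By Eq. (3) this is a bounded region of $v$, and $Y$ is bounded in it. There Eq. (7) gives $|W|=O(Q_n^{-2})$. By Eq. (4) the two yields differ by $O(Q_n^{-2})$, which is within the error of Eq. (13).

For the second statement, we first show that $\int d^2P\,|W(P,x_0)|$ is bounded uniformly in $n$. In the variable $t=Q_nr$, Eq. (5) gives

$$
|\nabla_t^2e^{-U}|\le{\rm const}\times t^{-2}U(1+U)e^{-U}.
$$

Moreover $U\le t^2(1-\ln t)/4$ for $t\le1$, and $U\ge t/4$ for $t\ge1$. Hence $e^{-U}$ and its Laplacian are uniformly square integrable. The claim follows from the Plancherel and Cauchy–Schwarz inequalities.

Now split the $P$ integral at a large fixed $P_0$. The inner part is $O(Q_n^{-2})$, as above. In the outer part $x_g>x_0$ and $|v|^2/|v-1|^2\le4$. That part is therefore at most a constant times the supremum of $\int dx\,xF_2(x,\mu^2)$ over the scales with $l>P_0-k_2$. This moment tends to zero under DGLAP evolution. Taking $n\to\infty$ and then $P_0\to\infty$ completes the proof.

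At fixed $s$, these limits are eventually dominated by the frozen region, so they describe the model rather than attainable events. The results for (A) and (B) show that the turnover is not caused by the freezing.

### Photons and hadrons

The light hadron yield in the hybrid formalism is [18]

$$
\frac{dN_h}{d^2k\,dy}=\mathcal A\sum_i\int_{x_F}^1\frac{d\zeta}{\zeta^2}\,x_pq_i(x_p,\mu^2)\,D_i(\zeta,\mu^2)\,W_i(k/\zeta,\;x_pe^{-2y}),\qquad x_p=\frac{x_F}\zeta,
$$

where $W_i$ is the transform of $S$ for quarks and of $S^2$ for gluons. In (B) one has $Q_s^2=\xi Q_0^2(x_0/x_p)^\lambda$, while $k/\zeta$ remains bounded. Hence $\pi Q_s^2W_i$ tends uniformly to $\int d^2r\,\hat S/4\pi$ for quarks and to $\int d^2r\,\hat S^2/4\pi$ for gluons. It follows that $\xi N_h$ tends to a positive constant. Together with Eq. (18), this gives

$$
\mathcal R_\gamma(n)\to1,\qquad\mathcal R_h(n)\to\frac1n\qquad(y\to\infty).\tag{19}
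$$

The central charged multiplicity, in contrast, is taken to be proportional to $n$ [7,9]. When $Q_s$ dominates, the three observables thus follow three different laws. A large kick removes the quark from a fixed momentum window, but leaves behind the photons radiated before the scattering.

The near coincidence found numerically in Refs. [10,11] must therefore belong to an intermediate regime. Equation (19) also reverses the ordering found in Ref. [9] for identical windows, where the photon curve lies below the hadron one.

### Position of the maximum and LHC kinematics

The size of the overshoot can be seen in (A) for $S=e^{-r^2Q_s^2/4}$. For $R\to0$ the excluded region becomes a disc of radius $\epsilon\simeq(1-z)R$. With $a=k^2/z^2Q_s^2$ one has $I=-aJ'(a)$, where

$$
J=\int_{|v-1|>\epsilon}\frac{d^2v\;e^{-a|v|^2}}{\pi|v-1|^2}\simeq e^{-a}\left[-\gamma_E-\ln a\epsilon^2+\sum_{j\ge1}\frac{a^j}{j\,j!}\right].
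$$

The series comes from expanding the angular integral around $v=1$. Up to terms that vanish with $R$,

$$
I=ae^{-a}\left[{\rm Ei}(a)-2\ln(a\epsilon)-2\gamma_E\right]+2e^{-a}-1 .\tag{20}
$$

Related expressions without a cone appear in Ref. [19]. For $\epsilon=0.05$, Eq. (20) gives $I\approx2.3$ at $a=0.7$. The overshoot is thus of order one. It occurs at $Q_s\sim k/z$, like the Cronin peak at fixed $z$ [1,12].

For the window $4<k<12$ GeV of Ref. [9], this requires $Q_s^2$ of tens of GeV$^2$ or more. Our results therefore do not contradict the rising curves computed there. The turnover is more accessible at lower $k$ and larger $x_F$.

Case (B) also gives a test that does not require reaching the maximum. At fixed $s$, $x_F$ and $\mu$, Eq. (10) shows that $k^2\,dN/d^2k\,dy$ depends only on $k^{2+2\lambda}/n$. Hence

$$
\frac{\partial}{\partial\ln n}\ln\frac{dN}{d^2k\,dy}=\frac{\nu-2}{2(1+\lambda)},\qquad\nu=-\frac{\partial}{\partial\ln k}\ln\frac{dN}{d^2k\,dy}\bigg|_{x_F}.\tag{21}
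$$

This is the forward counterpart of the link between multiplicity scaling and geometric scaling noted in Ref. [20]. Up to the scaling violations of $F_2$, the multiplicity slope is smaller exactly where the spectrum at fixed $x_F$ is flatter. It changes sign where that spectrum falls as $k^{-2}$.

## IV. SUMMARY

We have determined how the rise of the forward isolated photon yield with multiplicity ends in the leading order CGC formalism. For nonnegative gluon distributions, the yield lies below the ceilings in Eqs. (8) and (9). It approaches its plateau from above, according to Eqs. (13) and (16), and hence turns over. At large rapidity the photon yield becomes independent of the multiplicity, while the light hadron yield in the same window falls as $1/n$.

These statements assume Eq. (1), with the projectile and the target area independent of the event class. Higher orders are not included, and the factor $1/(1+\lambda)$ is itself a higher order effect in $\alpha_s$. The constants in Eq. (7) are too crude to locate the maximum for a given BK fit. Within this framework, a measured yield above the ceiling could not be explained by any increase of the saturation scale. It would point to a larger interaction area, a biased projectile or an additional source of photons.
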